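\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\CC}{{\mathscr C}}
\newcommand{\LL}{{\mathscr L}}
\newcommand{\KK}{{\mathscr K}^*}
\newcommand{\EE}{{\mathscr E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\Ran}{Range}

\begin{document}

\title[Null controls and the strong Feller property]
{Null controls and the strong Feller property for SPDEs with fractional noise:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
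Maslowski and van Neerven showed that, for a semilinear parabolic equation with
additive fractional noise, equivalence of laws and the strong Feller property
each hold exactly when the linear part is null controllable. We give a short,
self-contained proof. A null control is built into the Girsanov transformation,
so that the laws for all initial data become distributions of a single random
variable under different densities. The argument treats all Hurst parameters
together and yields continuity in total variation.
\end{abstract}

\maketitle

\section{Introduction}

Noise can smooth the dependence of an evolution on its initial state. Two
classical expressions of this effect, both central to the ergodic theory of
stochastic PDEs, are the mutual absolute continuity of the laws at a time $T$
and the strong Feller property, that is, the continuity in the initial state of
the probability of each Borel set. For linear equations with Wiener noise both
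are characterised by null controllability; see Da Prato and Zabczyk \cite{DaZ}.

Maslowski and van Neerven \cite[Theorem 4.2]{MvN} proved the same for the
non-Markovian equation
\begin{equation}\label{SE}
dX_t=(AX_t+BG(X_t))\,dt+B\,dW^\beta_t,\qquad X_0=x,
\end{equation}
where $A$ generates an analytic semigroup and $W^\beta$ is a cylindrical
fractional Brownian motion (fBm) with Hurst parameter $\beta\in(0,1)$. The
relevant control system is
\begin{equation}\label{CS}
y'=Ay+Bf,\qquad y(0)=x,
\end{equation}
with $f$ in the dual of the space of Wiener integrands of $W^\beta$. Their proof
follows a scheme of Maslowski and Seidler \cite{MS}. The linear equation is
treated first, by the Feldman--H\'ajek theorem and the Cameron--Martin formula.
The Girsanov densities of \cite{DMP} are then shown to depend continuously on
$x$, by separate computations for $\beta<\frac12$ and $\beta>\frac12$. Finally,
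uniform countable additivity and weak convergence of the nonlinear laws are
proved and combined through a compactness criterion for setwise convergence.
Bachmann's later version of the scheme \cite{Ba}, for delay equations, also
starts from the strong Feller property of the equation without drift.

The proof below does without this passage from the linear to the nonlinear
equation. Let $Z$ be the stochastic convolution. We apply Girsanov's theorem to
the sum of $Z$ and a controlled trajectory leading from $x$ to $0$. This process
ends at $Z_T$ whatever $x$ is, so the law $\nu^x_T$ of $X_T$ takes the form
\begin{equation}\label{key}
\nu_T^x(\Gamma)=\E\,[\one_\Gamma(Z_T)\,\rho_x],\qquad \rho_x>0 .
\end{equation}
The initial state now appears only in the density. Equivalence of laws is
evident from \eqref{key}, and Scheff\'e's lemma gives continuity, even in total
variation. No dichotomy theorem for Gaussian measures and no compactness
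criterion is needed. A second simplification is to measure paths in a H\"older
norm that is invariant under dilations of time. This norm absorbs the
singularity of the semigroup at $t=0$ and reduces the fractional estimates, for
all $\beta$, to the finiteness of one Beta integral.

Absorbing a change of initial state into a change of measure is a known idea;
see Arnaudon, Thalmaier and Wang \cite{ATW}, Fan \cite{Fan} for SDEs driven by an
fBm, and Hairer and Mattingly \cite{HM} for singular SPDEs. Closest to our use of
it is the work of Ouyang, R\"ockner and Wang \cite{ORW}, who insert a null control
into Girsanov's theorem for linear equations. Their strong Feller result for
semilinear equations uses the semigroup property and controllability at small
times, neither of which is available here. The step from convergence of
densities in probability to convergence in $L^1$ is taken from \cite{MS,MvN}.

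Section \ref{sec:2} contains an elementary lemma on ranges of operators. In
Section \ref{sec:3} we construct $Z$ and express controls and drifts as shifts of
a Wiener process. The theorem is proved in Section \ref{sec:4}. No result of
\cite{MvN} or \cite{DMP} is used: most of the text serves to prove the regularity
of $Z$ and the weak well-posedness of \eqref{SE}, which the argument described
above takes as input. Apart from textbook material, we quote only the two
classical facts on fBm stated in Section \ref{sec:fbm}.

\section{Null controllability and singularity of laws}\label{sec:2}

Throughout, $E$ and $H$ are real separable Hilbert spaces, $T>0$ is fixed,
$L^2(H):=L^2(0,T;H)$, and $C$ denotes a constant that may vary. Null
controllability will be expressed as an inclusion of ranges. The following
standard lemma says what is gained when such an inclusion holds and what goes
wrong when it fails. Part (a) is due to Douglas \cite{Do}.

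\begin{lemma}\label{lem:range}
Let $M\in\LL(L^2(H),E)$.
\begin{enumerate}
\item[\rm(a)] If $N\in\LL(E)$ and $\Ran N\subseteq\Ran M$, then $N+MU=0$ for some
$U\in\LL(E,L^2(H))$.
\item[\rm(b)] Let $\zeta$ be an $E$-valued random variable with
$\E\lb\zeta,e\rb^2=\|M^*e\|^2$ for all $e\in E$. If $h\notin\Ran M$, there is a
Borel linear subspace $V$ of $E$ such that $h\notin V$ and $\zeta\in V$ almost
surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Ux$ be the solution of $Mu=-Nx$ in $(\ker M)^\perp$. The map $U$ is
linear and has closed graph.

(b) A bound $|\lb h,e\rb|\le C\|M^*e\|$ for all $e$ would give $h\in\Ran M$, by
the Riesz representation theorem. Hence there are $e_n$ with $\lb h,e_n\rb=1$
and $\|M^*e_n\|\le1/n$. Since $\E\sum_n\lb\zeta,e_n\rb^2<\infty$, we may take
$V=\{z:\lb z,e_n\rb\to0\}$.
\end{proof}

\section{Fractional stochastic convolutions}\label{sec:3}

Fix $\beta\in(0,1)$ and put $a:=\beta-\frac12$. We write $\|\cdot\|_{\rm HS}$ for
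the Hilbert--Schmidt norm and assume from now on:
\begin{itemize}
\item[(A)] $A$ generates an analytic $C_0$-semigroup $S$ on $E$,
$B\in\LL(H,E)$, and $\|S(t)B\|_{\rm HS}\le Ct^{-\lambda}$ on $(0,T]$ for some
$0\le\lambda<\beta$.
\end{itemize}
All upper bounds on $\lambda$ in this paper are strict, so we may take
$\lambda>0$. By analyticity, and since $AS(r)B=AS(r/2)S(r/2)B$,
\begin{equation}\label{analytic}
\|AS(r)\|\le Cr^{-1},\qquad \|AS(r)B\|_{\rm HS}\le Cr^{-1-\lambda},
\qquad 0<r\le T.
\end{equation}

\subsection{The noise}\label{sec:fbm}
Let $\HH$ be the completion of the $H$-valued step functions on $(0,T)$ for the
inner product given by
\[
\lb\one_{(0,s)}\otimes g,\one_{(0,t)}\otimes h\rb_{\HH}
=\tfrac12\big(s^{2\beta}+t^{2\beta}-|t-s|^{2\beta}\big)\lb g,h\rb .
\]
Thus $\|\one_{(s,t)}\otimes h\|_{\HH}=(t-s)^\beta\|h\|$. A cylindrical fBm is an
$\HH$-isonormal process $W^\beta$. We use two classical facts; see \cite{DU},
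\cite[Chapter 5]{Nu} and \cite[Section 2]{NO}. They are stated there for scalar
functions and apply coordinatewise.

\smallskip
(F1) {\em We have $\HH\hookrightarrow L^2(H)$ if $a\le0$ and
$L^2(H)\hookrightarrow\HH$ if $a\ge0$. There is a real kernel $K(t,s)$, vanishing
for $s\ge t$, such that $\one_{(0,t)}\otimes h\mapsto K(t,\cdot)\otimes h$ extends
to a unitary operator $\KK:\HH\to L^2(H)$.}

\smallskip
Hence $W^\beta(\phi)=\int_0^T\lb\KK\phi,dW\rb$ is a one-to-one correspondence
between cylindrical fBms $W^\beta$ and cylindrical Wiener processes $W$. For
$u\in L^2(H)$ let $\K u(t):=\int_0^tK(t,s)u(s)\,ds$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{Kholder}
\|\K u(t)-\K u(s)\|\le|t-s|^\beta\|u\|_{L^2(H)} .
\end{equation}

(F2) {\em For a suitable constant $c_\beta$ and all $f\in C^1([0,T];H)$, the
function $u(t)=c_\beta t^aD^a(s^{-a}f)(t)$ satisfies $\K u=\int_0^\cdot f$. Here
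$D^0$ is the identity and}
\[
D^ag(t)=
\begin{cases}
\displaystyle\frac1{\Gamma(-a)}\int_0^t\frac{g(s)}{(t-s)^{1+a}}\,ds,&a<0,\\[3mm]
\displaystyle\frac1{\Gamma(1-a)}\Big(\frac{g(t)}{t^a}
+a\int_0^t\frac{g(t)-g(s)}{(t-s)^{1+a}}\,ds\Big),&a>0.
\end{cases}
\]

Substitute $s=rt$ and write $f(rt)=f(t)-(f(t)-f(rt))$. In every case, the
function $u$ in (F2) becomes
\begin{equation}\label{Lambda}
\Lambda f(t):=t^{-a}\Big(c_1f(t)
+c_2\int_0^1\frac{f(t)-f(rt)}{r^a(1-r)^{1+a}}\,dr\Big),
\end{equation}
where $c_1,c_2$ depend only on $\beta$, and the integral term is absent if $a=0$.

\subsection{The convolution and the controls}
For $e\in E$ let $\phi_{t,e}(s):=\one_{(0,t)}(s)(S(t-s)B)^*e$. The stochastic
convolution $Z_t=\int_0^tS(t-s)B\,dW^\beta_s$ is defined by
$\lb Z_t,e\rb=W^\beta(\phi_{t,e})$. We construct it by integration by parts, a
familiar device for Wiener noise (see, for instance, \cite{PV}). For $g$ vanishing
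on $(-\infty,0]$ put
\[
Jg(t):=S(T)Bg(t)-\int_0^TAS(r)B\,\big(g(t)-g(t-r)\big)\,dr,\qquad 0\le t\le T.
\]
Let $L:=J\K$ and $L_tu:=(Lu)(t)$. Note that $L_tu$ depends only on $u|_{[0,t]}$.

\begin{proposition}\label{prop:conv}
Assume {\rm(A)}.
\begin{enumerate}
\item[\rm(a)] The process $Z$ exists and has a version with paths in
$C^\delta([0,T];E)$ for all $0\le\delta<\beta-\lambda$.
\item[\rm(b)] $L$ is bounded from $L^2(H)$ to $C^{\beta-\lambda}([0,T];E)$, and
$L_t^*e=\KK\phi_{t,e}$.
\item[\rm(c)] For continuous $f:[0,T]\to H$, the function
$t\mapsto\int_0^tS(t-s)Bf(s)\,ds$ equals $J(\int_0^\cdot f)$ and belongs to
$C^{\beta-\lambda}([0,T];E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ be $\beta$-H\"older with constant $1$. By \eqref{analytic} the integral
defining $Jg$ converges absolutely, $Jg(0)=0$, and
\begin{equation}\label{J}
\begin{aligned}
\|Jg(t)-Jg(s)\|
&\le C|t-s|^\beta+C\int_0^Tr^{-1-\lambda}\min\{r,|t-s|\}^\beta\,dr\\
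&\le C|t-s|^{\beta-\lambda}.
\end{aligned}
\end{equation}
The same holds for $g=W^\beta$ in the norm of $L^2(\Omega;E)$. Indeed, for a
Hilbert--Schmidt operator $Q:H\to E$, the random variables $QW^\beta_t$ given by
$\lb QW^\beta_t,e\rb=W^\beta(\one_{(0,t)}\otimes Q^*e)$ satisfy
$\|QW^\beta_t-QW^\beta_s\|_{L^2(\Omega;E)}=\|Q\|_{\rm HS}|t-s|^\beta$.

Since $S(t-s)=S(T)-\int_{t-s}^TAS(r)\,dr$ for $0<s<t$, we have
\[
\phi_{t,e}=\one_{(0,t)}\otimes(S(T)B)^*e
-\int_0^T\one_{((t-r)^+,t)}\otimes(AS(r)B)^*e\,dr .
\]
The integrand is $O(r^{-1/2})$ in $L^2(H)$ and $O(r^{\beta-1})$ in $\HH$. One of
these spaces embeds in the other, so the identity holds in both. Applying
$W^\beta$, $\lb\KK\,\cdot\,,u\rb_{L^2(H)}$ and $\lb\,\cdot\,,f\rb_{L^2(H)}$ to it
gives, in turn, $Z=JW^\beta$ and the identities in (b) and (c). The regularity
assertions follow from \eqref{J}, together with Kolmogorov's criterion for
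Gaussian processes in (a) and with \eqref{Kholder} in (b).
\end{proof}

Part (b) has two consequences. The first is that
\begin{equation}\label{ZW}
\lb Z_t,e\rb=\int_0^T\lb L_t^*e,dW\rb .
\end{equation}
Hence, if $w$ is progressively measurable with paths in $L^2(H)$ and
$\widehat W=W+\int_0^\cdot w$ is a cylindrical Wiener process under an equivalent
probability measure, then the stochastic convolution built from $\widehat W$ is
\begin{equation}\label{shift}
\widehat Z=Z+Lw .
\end{equation}

The second concerns \eqref{CS}. As in \cite{MvN}, a control is an element $f$ of
the dual $\HH^\star$ of $\HH$, and the final state is defined by
$\lb y(T),e\rb=\lb S(T)x,e\rb+f(\phi_{T,e})$. The system is {\em null
controllable in time $T$} if for each $x$ some control gives $y(T)=0$. By (F1),
the controls are exactly the functionals $\lb\KK\,\cdot\,,u\rb$ with
$u\in L^2(H)$, and for these $y(T)=S(T)x+L_Tu$. So null controllability in time
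$T$ means that
\begin{equation}\label{NC}
\Ran S(T)\subseteq\Ran L_T .
\end{equation}

\subsection{Drifts as shifts of the Wiener process}
Formula \eqref{Lambda} suggests the following norm. For $\gamma\ge0$ let
$\CC^\gamma(H)$ consist of the continuous $f:[0,T]\to H$ with
\[
\|f\|_\gamma:=\sup_t\|f(t)\|
+\sup_{t}\sup_{0<r<1}\frac{\|f(t)-f(rt)\|}{(1-r)^\gamma}<\infty ,
\]
and define $\CC^\gamma(E)$ likewise. The H\"older space $C^\gamma$ embeds in
$\CC^\gamma$. For $\gamma\le1$ the map $x\mapsto S(\cdot)x$ is also bounded from
$E$ to $\CC^\gamma(E)$, since by \eqref{analytic}
\begin{equation}\label{orbit}
\|S(t)-S(rt)\|\le C\min\{1,\log(1/r)\}\le 2C(1-r).
\end{equation}

\begin{lemma}\label{lem:Lambda}
Let $\gamma\ge0$, with $\gamma>a$ if $a>0$, and let $f\in\CC^\gamma(H)$.
\begin{enumerate}
\item[\rm(a)] $\|\Lambda f(t)\|\le Ct^{-a}\|f\|_\gamma$.
\item[\rm(b)] If $f_n\to f$ pointwise and $\sup_n\|f_n\|_\gamma<\infty$, then
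$\Lambda f_n\to\Lambda f$ in $L^2(H)$.
\item[\rm(c)] $L_t\Lambda f=\int_0^tS(t-s)Bf(s)\,ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integrand in \eqref{Lambda} is bounded by
$\|f\|_\gamma\,r^{-a}(1-r)^{\gamma-a-1}$, which is integrable when $a\ne0$. This
proves (a). As $t^{-a}\in L^2(0,T)$, dominated convergence, first in $r$ and then
in $t$, proves (b).

For (c), extend $f$ by $f(T)$ beyond $T$ and let $f_n(t)=n\int_0^{1/n}f(t+h)\,dh$.
These functions are $C^1$ and tend to $f$. Also $\|f_n\|_\gamma\le\|f\|_\gamma$,
because replacing $s<t$ by $(s+h)\wedge T$ and $(t+h)\wedge T$ does not decrease
$s/t$. So (F2) and (b) give $\K\Lambda f=\int_0^\cdot f$. Now apply $J$ and use
Proposition \ref{prop:conv}(c).
\end{proof}

\section{The strong Feller property}\label{sec:4}

We impose the hypothesis of \cite{MvN} on the nonlinearity:
\begin{itemize}
\item[(G)] $G:E\to H$ is continuous and $\|G(x)\|\le k(1+\|x\|)$. If
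$\beta>\frac12$, then also $\|G(x)-G(y)\|\le k\|x-y\|^\alpha$ for all $x,y\in E$
and some $\alpha>a/(\beta-\lambda)$.
\end{itemize}
In \cite{MvN} the drift is called $F$, the operator $B$ is injective, and
$G=B^{-1}F$. Injectivity is not needed here.

Put $\delta=\gamma=0$ if $\beta\le\frac12$. Otherwise choose
$\delta<\beta-\lambda$ with $\gamma:=\alpha\delta>a$. Then (G) gives
$\|G\circ y\|_\gamma\le C(1+\|y\|_\delta)$; note that $G$ is constant if
$\alpha>1$. By Lemma \ref{lem:Lambda}, the map
\[
b:\CC^\delta(E)\to L^2(H),\qquad b(y):=\Lambda(G\circ y),
\]
is therefore continuous, and
\begin{equation}\label{b}
\|b(y)(t)\|\le Ct^{-a}(1+\|y\|_\delta),\qquad
L_tb(y)=\int_0^tS(t-s)BG(y(s))\,ds .
\end{equation}
By \eqref{Lambda}, $b(y)(t)$ depends only on $y|_{[0,t]}$, and $b$ takes adapted
processes to progressively measurable ones.

A {\em weak solution} of \eqref{SE} consists of a filtered probability space, a
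cylindrical Wiener process $W$ for that filtration, and a continuous adapted
process $X$ with
\[
X_t=S(t)x+\int_0^tS(t-s)BG(X_s)\,ds+Z_t,\qquad 0\le t\le T .
\]
By \eqref{orbit} and Proposition \ref{prop:conv}, all three terms have paths in
$\CC^\delta(E)$. So by \eqref{b} the equation can be written as
\begin{equation}\label{mild}
X=S(\cdot)x+Lb(X)+Z .
\end{equation}

For progressively measurable $v$ with paths in $L^2(H)$ let
\[
\EE(v):=\exp\Big(\int_0^T\lb v,dW\rb-\frac12\int_0^T\|v\|^2\,dt\Big).
\]
Girsanov's theorem \cite[Theorem 10.14]{DaZ} says that if $\E\,\EE(v)=1$, then
$W-\int_0^\cdot v$ is a cylindrical Wiener process under $\EE(v)\P$. By Novikov's
criterion and successive conditioning, $\E\,\EE(v)=1$ whenever $[0,T]$ splits
into finitely many intervals $I$ with $\E\exp(\frac12\int_I\|v\|^2\,dt)<\infty$
(cf.\ \cite[Corollary 3.5.14]{KS}).

For $u=0$ the next proposition is the density formula of \cite{DMP}. Its proof is
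the usual localisation argument (cf.\ \cite[Section 5.3.B]{KS}). What matters for
us is the freedom to choose $u$.

\begin{proposition}\label{prop:density}
Assume {\rm(A)} and {\rm(G)}, and let $x\in E$. Then \eqref{SE} has a weak
solution. For every weak solution $X$, every $u\in L^2(H)$ and every Borel
function $\varphi\ge0$ on $C([0,T];E)$,
\begin{equation}\label{density}
\E\,\varphi(X)=\E\big[\varphi(Y)\,\EE(b(Y)-u)\big],
\qquad\text{where } Y:=S(\cdot)x+Lu+Z .
\end{equation}
In particular, the law of $X$ is unique and $\E\,\EE(b(Y)-u)=1$.
\end{proposition}

\begin{proof}
Write $v:=b(Y)-u$. For existence take $u=0$. By \eqref{b},
$\int_I\|v\|^2\,dt\le C(1+\|Z\|_\delta^2)\int_It^{-2a}\,dt$, and by Fernique's
theorem $\E\exp(\varepsilon\|Z\|_\delta^2)<\infty$ for some $\varepsilon>0$.
Since $2a<1$, Novikov's condition holds on all short intervals $I$. Thus
$W-\int_0^\cdot v$ is a cylindrical Wiener process under $\EE(v)\P$. By
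\eqref{shift} its convolution is $Z-Lb(Y)$, so $Y$ solves \eqref{mild} for this
noise.

Now let $X$ and $u$ be arbitrary and put $w:=b(X)-u$, so that
\[
X=S(\cdot)x+Lu+(Z+Lw).
\]
Let $\tau$ be the first time at which $\int_0^t\|w\|^2\,ds=n^2$, or $T$ if there
is none. Under $\widehat\P:=\EE(-\one_{[0,\tau]}w)\P$, the process
$\widehat W:=W+\int_0^{\cdot\wedge\tau}w$ is a cylindrical Wiener process, and
\[
\frac{d\P}{d\widehat\P}
=\exp\Big(\int_0^\tau\lb w,d\widehat W\rb-\frac12\int_0^\tau\|w\|^2\,dt\Big).
\]
Build $\widehat Y,\widehat v,\widehat\EE$ from $\widehat W$ as $Y,v,\EE(v)$ are
built from $W$. By \eqref{shift}, $\widehat Y=X$ on $[0,\tau]$, and hence
$\widehat v=w$ on $[0,\tau]$. The events $\{\|w\|_{L^2(H)}<n\}$ and
$\{\|\widehat v\|_{L^2(H)}<n\}$ therefore coincide. On this event $\tau=T$,
$X=\widehat Y$ and $d\P/d\widehat\P=\widehat\EE$. Since $\widehat W$ has the same
law under $\widehat\P$ as $W$ has under $\P$, we get
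\[
\E\big[\varphi(X);\ \|w\|_{L^2(H)}<n\big]
=\E\big[\varphi(Y)\,\EE(v);\ \|v\|_{L^2(H)}<n\big].
\]
Monotone convergence as $n\to\infty$ gives \eqref{density}.
\end{proof}

Let $\nu^x_T$ be the law of $X_T$, and let $\mu^x_T$ be the law of $S(T)x+Z_T$,
which is the case $G=0$. The equivalence of (i)--(iv) below is
\cite[Theorem 4.2]{MvN}. Assertion (v) is a by-product of our proof.

\begin{theorem}\label{thm:main}
Under {\rm(A)} and {\rm(G)}, each of the following implies the others.
\begin{enumerate}
\item[\rm(i)] System \eqref{CS} is null controllable in time $T$ with controls
in $\HH^\star$.
\item[\rm(ii)] The laws $\mu^x_T$, $x\in E$, are mutually absolutely continuous.
\item[\rm(iii)] The laws $\nu^x_T$, $x\in E$, are mutually absolutely continuous.
\item[\rm(iv)] $x\mapsto\nu^x_T(\Gamma)$ is continuous for each Borel set
$\Gamma\subseteq E$.
\item[\rm(v)] $x\mapsto\nu^x_T$ is continuous in total variation.
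\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (i) holds. By \eqref{NC} and Lemma \ref{lem:range}(a), there is a
bounded operator $U$ with $S(T)+L_TU=0$. Put
\[
Y^x:=S(\cdot)x+LUx+Z,\qquad v^x:=b(Y^x)-Ux,\qquad \rho_x:=\EE(v^x).
\]
Then $Y^x_T=Z_T$, so \eqref{density} with $u=Ux$ gives
\[
\nu^x_T(\Gamma)=\E\,[\one_\Gamma(Z_T)\,\rho_x].
\]
As $\rho_x>0$, every $\nu^x_T$ is equivalent to the law of $Z_T$. This proves
(iii) and, taking $G=0$, (ii).

Let $x_n\to x$. By \eqref{orbit} and Proposition \ref{prop:conv}(b),
$Y^{x_n}\to Y^x$ in $\CC^\delta(E)$ pathwise. Since $b$ is continuous,
$v^{x_n}\to v^x$ in $L^2(H)$ pathwise. The It\^o integrals of these processes
then converge in probability, and so $\rho_{x_n}\to\rho_x$ in probability. All
the densities have mean $1$, so dominated convergence gives
\[
\sup_\Gamma|\nu^{x_n}_T(\Gamma)-\nu^x_T(\Gamma)|
\le\E|\rho_{x_n}-\rho_x|=2\,\E(\rho_x-\rho_{x_n})^+\longrightarrow0 .
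\]
This proves (v), and with it (iv).

Suppose that (i) fails, and choose $x$ with $S(T)x\notin\Ran L_T$. By \eqref{ZW}
and Lemma \ref{lem:range}(b), some Borel subspace $V$ contains $Z_T$ almost
surely but does not contain $S(T)x$. Thus $\mu^0_T(V)=1$ and $\mu^{x/n}_T(V)=0$
for all $n\ge1$. By \eqref{density} with $u=0$, also $\nu^0_T(V)=1$ and
$\nu^{x/n}_T(V)=0$. Hence (ii)--(v) all fail.
\end{proof}

\begin{example}
Consider the reaction-diffusion equation of \cite[Example 4.5]{MvN}. Here
$H=E=L^2(0,1)$, $A$ is the Dirichlet Laplacian, $B=I$ and $\beta>\frac14$, so (A)
holds with $\lambda=\frac14$. Let $G(x)=g\circ x$, where
$g:\mathbb R\to\mathbb R$ is continuous with at most linear growth. If
$\beta>\frac12$, let $g$ also be H\"older continuous of some order
$\alpha\in(\frac{4\beta-2}{4\beta-1},1]$. Then (G) holds. By \eqref{orbit}, the
control $f=-T^{-1}S(\cdot)x$ used in \cite{MvN} lies in $\CC^1(H)$, and Lemma
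\ref{lem:Lambda}(c) gives $L_T\Lambda f=-S(T)x$. So \eqref{NC} holds. For every
$T>0$ the laws $\nu^x_T$ are therefore equivalent and depend continuously on $x$
in total variation.
\end{example}

\end{document}
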